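# A short proof of $L^2$ well-posedness for nonlocal NLS with subcritical symbol

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadama proved that $i\partial_tu+\partial_x^2u=(a(D)|u|^2)u$ is locally well-posed in $L^2(\mathbb R)$ when the symbol $a$ has order less than one, and globally well-posed when $a$ is also real. We give a self-contained proof of the full theorem by one contraction in an explicit norm. The estimates use only Plancherel's theorem, the Cauchy–Schwarz inequality and a geometric series.

## 1. Introduction

### 1.1. The theorem

Let $0<\delta<1$, and let $a:\mathbb R\to\mathbb C$ be measurable with
$$|a(k)|\le A\langle k\rangle^{1-\delta},\qquad \langle k\rangle=(1+k^2)^{1/2}.$$
We consider
$$i\partial_tu+\partial_x^2u=(a(D)|u|^2)\,u,\qquad u(0)=\phi\in L^2(\mathbb R). \tag{1}$$

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\mathbb R)$, and we use the unitary Fourier transform. Put $S(t)=e^{it\partial_x^2}$, and let $Sf$ denote the free wave $t\mapsto S(t)f$. For a time interval $I$, put
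$$L^2_IH^r=L^2(I;H^r(\mathbb R)),\qquad Y(I)=L^2_IH^{-1/2+\delta}.$$
Implicit constants depend only on $\delta$.

We use Hadama's notion of solution [5, Definitions 2.4, 2.8 and 4.1]. For a complex potential $V\in Y$, the propagator $S_V(t,s)$ is defined on sufficiently short intervals by the Dyson series
$$S_V(t,s)=S(t-s)+\sum_{n\ge1}(-i)^n\!\!\int\limits_{s<t_n<\dots<t_1<t}\!\! S(t-t_1)V(t_1)S(t_1-t_2)\cdots V(t_n)S(t_n-s)\,dt_1\cdots dt_n. \tag{2}$$
Each term is extended by continuity from smooth $V$. On longer intervals, $S_V$ is defined by composition over any sufficiently fine partition. We prove in Section 3 that this definition makes sense.

A *solution* of (1) on $[0,T]$ is a function $u\in C([0,T];L^2)$ such that
$$|u|^2\in L^2_{[0,T]}H^{1/2}\qquad\text{and}\qquad u(t)=S_{a(D)|u|^2}(t,0)\phi .$$
A solution on $[0,T_*)$ is a solution on every $[0,T]$ with $T<T_*$.

**Theorem** (Hadama [5, Theorem 1.1 and Proposition 4.4]). *There is $c_\delta>0$ such that the following holds whenever $R>0$, $0<T\le1$ and $AR^2T^{\delta/2}\le c_\delta$.*

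1. *For every $\phi$ with $\|\phi\|\le R$, equation (1) has a solution $u$ on $[0,T]$.*
2. *The map $\phi\mapsto(u,|u|^2)$ is Lipschitz from $\{\|\phi\|\le R\}$ to $C([0,T];L^2)\times L^2_{[0,T]}H^{1/2}$.*
3. *Any two solutions with the same initial datum agree on their common interval of definition.*
4. *If $a$ is real-valued, then $u$ extends to a solution on $[0,\infty)$, and $\|u(t)\|=\|\phi\|$ for all $t\ge0$.*

### 1.2. Previous proofs

All the approaches we know of, including ours, start from the bilinear identity of Ozawa and Tsutsumi [8].

Hadama's proof [5] also uses Strichartz estimates and two Christ–Kiselev lemmas (see [2]). It bounds each multilinear term of (2), and then the product of each pair of terms. After deriving difference estimates, it solves a fixed point equation for the density $|u|^2$ and recovers $u$ from it.

Chapouto, Forlano and Laurens [1, Remark 1.6] sketch an alternative, which is the shortest earlier route known to us. It rests on a trilinear estimate from $(X^{0,1/2+\varepsilon})^3$ to $X^{0,-1/2+2\varepsilon}$ in Bourgain spaces. The bilinear estimate is applied twice, and subcriticality absorbs the loss that arises when one factor is the dual function. A complete proof along these lines needs:

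- the linear theory of time-restricted $X^{s,b}$ spaces;
- the transference principle for $b>1/2$;
- a further bilinear estimate with one factor having $b<1/2$, where that principle does not apply;
- a comparison with the notion of solution above.

Hadama [6] later treated the critical case $\delta=0$ for small data. That proof keeps the Dyson expansion, and replaces the Christ–Kiselev lemmas by a singular integral estimate and an induction on the order.

### 1.3. What is new

Our contribution is the proof. We measure a function by how far it is from a free wave across each dyadic time interval; see (4). For a Duhamel integral, the defect across an interval $I$ is the single vector $\int_IS(-s)V(s)u(s)\,ds$. We estimate this vector by testing against an exact free wave. There is then no time ordering to remove, as in [5], and no rough dual function, as in [1].

One bilinear inequality, Lemma 2, therefore controls both the potential and the Duhamel integral. The proof needs no Strichartz estimates, Christ–Kiselev lemmas, Bourgain spaces, interpolation or Littlewood–Paley theory. It quotes no dispersive estimate, since the Ozawa–Tsutsumi identity is rederived in Lemma 1.

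There are two by-products. First, the solution satisfies Duhamel's formula in a weak sense, whereas in [5] that formula is only formal for rough data. Second, the power of $T$ in the theorem is $\delta/2$ for every $\delta$, as scaling predicts for $a(k)=|k|^{1-\delta}$. The proof in [5] gives $\min(1/4,\delta/2)$.

The tools have well-known antecedents. The step waves below are multiples of the $U^2$ atoms of Koch and Tataru [7], and summing squares over their steps is the transference argument of [4, Proposition 2.19]. The norm (4) is a discrete Besov-type norm in time, in the spirit of [3]. The telescoping in Lemma 2 is Kolmogorov's chaining, and is an elementary form of the known embedding $B^{1/2}_{2,1}\subset U^2$. We use none of the theory of these spaces. Mass conservation is proved by smoothing the potential, as in [5].

## 2. Three estimates

**Lemma 1.** *For $\sigma\in\{0,\delta\}$, $f,g\in L^2$ and any interval $I$ with $0<|I|\le1$,*
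$$\|Sf\,\overline{Sg}\|_{L^2_IH^{1/2-\sigma}}\lesssim |I|^{\sigma/2}\|f\|\,\|g\|.$$

*Proof.* Assume $\|f\|=\|g\|=1$, and put $h_k(\xi)=\hat f(\xi+k)\overline{\hat g(\xi)}$. Then $\|h_k\|_{L^1}\le1$ and $\int\|h_k\|^2dk=1$. The spatial Fourier transform of $Sf\,\overline{Sg}$ is
$$B(t,k)=\frac1{\sqrt{2\pi}}\int e^{-it(\xi+k)^2+it\xi^2}h_k(\xi)\,d\xi=e^{-itk^2}\,\widehat{h_k}(2tk).$$
Hence $|B|\le1$, and Plancherel's theorem gives the Ozawa–Tsutsumi identity
$$\iint_{\mathbb R^2}|k|\,|B(t,k)|^2\,dt\,dk=\tfrac12. \tag{3}$$
Let $N=|I|^{-1/2}\ge1$. Using $|B|\le1$ for $|k|\le N$ and (3) for $|k|>N$, we get
$$\int_I\!\int_{\mathbb R}\langle k\rangle^{1-2\sigma}|B|^2\,dk\,dt\lesssim |I|\,N^{2-2\sigma}+N^{-2\sigma}=2|I|^{\sigma}.\qquad\square$$

**The norm.** Fix $J=[t_0,t_0+T]$ with $0<T\le1$. Let $\mathcal D_n$ be the partition of $[t_0,t_0+T)$ into $2^n$ half-open intervals of equal length. For $u\in C(J;L^2)$ and $I=[s,s')$, put
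$$\Delta_Iu=S(-s')u(s')-S(-s)u(s).$$
Let $X=X(J)$ be the space of those $u\in C(J;L^2)$ for which
$$\|u\|_X=\sup_{t\in J}\|u(t)\|+\sum_{n\ge1}\Big(\sum_{I\in\mathcal D_n}\|\Delta_Iu\|^2\Big)^{1/2} \tag{4}$$
is finite. This is a Banach space: a Cauchy sequence converges uniformly, and then in $X$ by Fatou's lemma. Free waves have zero increments, so $\|Sf\|_X=\|f\|$.

**Lemma 2.** *For $\sigma\in\{0,\delta\}$, $u,v\in X$ and any interval $I\subset J$,*
$$\|u\bar v\|_{L^2_IH^{1/2-\sigma}}\lesssim|I|^{\sigma/2}\|u\|_X\|v\|_X.$$

*Proof.* A *step wave* is a function $p(t)=\sum_P\mathbf 1_P(t)S(t)f_P$, where $P$ runs over finitely many disjoint intervals. Its *size* is $(\sum_P\|f_P\|^2)^{1/2}$. If $q(t)=\sum_Q\mathbf 1_Q(t)S(t)g_Q$ is another step wave, then the intervals $P\cap Q$ are disjoint, so Lemma 1 gives
$$\|p\bar q\|^2_{L^2_IH^{1/2-\sigma}}=\sum_{P,Q}\|Sf_P\,\overline{Sg_Q}\|^2_{L^2_{I\cap P\cap Q}H^{1/2-\sigma}}\lesssim|I|^\sigma\sum_P\|f_P\|^2\sum_Q\|g_Q\|^2. \tag{5}$$

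Define $u_n(t)=S(t-s)u(s)$ for $t\in[s,s')\in\mathcal D_n$. Then $u_0$ is a step wave of size $\|u(t_0)\|$. On each interval of $\mathcal D_{n-1}$, the difference $u_n-u_{n-1}$ vanishes on the left half $L\in\mathcal D_n$, and equals $S(t)\Delta_Lu$ on the right half. So it is a step wave whose size is at most the $n$-th term of the series in (4). Thus
$$u_n=u_0+(u_1-u_0)+\dots+(u_n-u_{n-1})$$
is a sum of step waves whose sizes add up to at most $\|u\|_X$. The same holds for $v_n$ and $\|v\|_X$. By (5) and the triangle inequality,
$$\|u_n\overline{v_n}\|_{L^2_IH^{1/2-\sigma}}\lesssim|I|^{\sigma/2}\|u\|_X\|v\|_X\quad\text{uniformly in } n.$$

By continuity, $u_n(t)\to u(t)$ and $v_n(t)\to v(t)$ in $L^2$ for each $t\in[t_0,t_0+T)$. The products converge in $L^1(\mathbb R)$, so their Fourier transforms converge pointwise. Fatou's lemma in $(t,k)$ finishes the proof. $\square$

From now on, $\int V\cdot\rho\,dx$ denotes the bilinear duality pairing of $V\in H^{-1/2+\delta}$ with $\rho\in H^{1/2-\delta}$. We call $V$ *smooth* if $V\in C_c^\infty(J\times\mathbb R)$. Smooth potentials are dense in $Y(J)$.

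**Lemma 3.** *The Duhamel integral*
$$K_Vu(t)=-i\int_{t_0}^tS(t-s)V(s)u(s)\,ds$$
*extends from smooth $V$ to a bilinear map $Y(J)\times X\to X$, with*
$$\|K_Vu\|_X\lesssim T^{\delta/2}\|V\|_{Y(J)}\|u\|_X.$$

*Proof.* Let $I\subset J$ be an interval and let $g\in L^2$. Cauchy–Schwarz and Lemma 2, with $v=Sg$ and $\sigma=\delta$, give
$$\Big|\int_I\!\int V\cdot u\,\overline{Sg}\,dx\,ds\Big|\lesssim|I|^{\delta/2}\|V\|_{Y(I)}\|u\|_X\|g\|.$$
Hence this double integral equals $(F_I,g)$ for a unique $F_I\in L^2$. The vector $F_I$ is additive in $I$, and
$$\|F_I\|\lesssim|I|^{\delta/2}\|V\|_{Y(I)}\|u\|_X. \tag{6}$$
For smooth $V$ we have $F_I=\int_IS(-s)V(s)u(s)\,ds$. We therefore define
$$K_Vu(t)=-iS(t)F_{[t_0,t]}.$$
By (6), this function is continuous in $L^2$, and its supremum norm obeys the claimed bound.

Moreover, $\Delta_I(K_Vu)=-iF_I$ and $\sum_{I\in\mathcal D_n}\|V\|_{Y(I)}^2=\|V\|_{Y(J)}^2$. So (6) gives
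$$\Big(\sum_{I\in\mathcal D_n}\|\Delta_I(K_Vu)\|^2\Big)^{1/2}\lesssim(2^{-n}T)^{\delta/2}\|V\|_{Y(J)}\|u\|_X .$$
Since $\delta>0$, we can sum over $n$. $\square$

Fix $C=C(\delta)$ that serves as the constant in both Lemma 2 and Lemma 3.

## 3. The propagator

Call $J$ *short for $V$* if $|J|\le1$ and $C|J|^{\delta/2}\|V\|_{Y(J)}<\frac12$. This property passes to subintervals and to nearby potentials. If $V\in Y(I)$, every sufficiently small closed subinterval of $I$ is short for $V$.

On a short interval, $K_V$ has norm at most $\frac12$ on $X$. So for $f\in L^2$ the equation
$$u=S(\cdot-t_0)f+K_Vu \tag{7}$$
has exactly one solution in $X(J)$, namely
$$u=\sum_{n\ge0}K_V^n\,S(\cdot-t_0)f,\qquad\text{and}\qquad\|u\|_X\le2\|f\|. \tag{8}$$
By Lemma 3, the operators $K_V^n$ and their sum $(1-K_V)^{-1}$ depend continuously on $V\in Y(J)$ in operator norm. For smooth $V$, the terms of (8) are exactly those of (2), applied to $f$. Thus the terms of (2) extend continuously to $V\in Y(J)$, the series converges, and **the solution of (7) is $u(t)=S_V(t,t_0)f$.**

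For smooth $V$, the function $w(t)=S(-t)u(t)$ solves the linear ordinary differential equation $w'=-iS(-t)V(t)S(t)w$ in $L^2$. Uniqueness for this equation, and differentiation of $\|w\|^2$, give
$$S_V(t,s)S_V(s,r)=S_V(t,r)\qquad(r\le s\le t\text{ in }J), \tag{9}$$
$$\|u(t)\|^2=\|f\|^2+2\operatorname{Im}\int_{t_0}^t\!\int V\cdot|u|^2\,dx\,ds. \tag{10}$$
Both identities extend to every $V$ for which $J$ is short. Indeed, take smooth $V_j\to V$ in $Y(J)$. The propagators converge in operator norm. The solutions $u_j$ of (7) converge to $u$ in $X$, so $|u_j|^2\to|u|^2$ in $L^2_JH^{1/2-\delta}$ by Lemma 2.

On a general compact interval, compose the propagators over a partition into short intervals. By (9) and passage to a common refinement, the result does not depend on the partition. Hence $S_V$ is well defined, and (9) holds for all $r\le s\le t$. It is the propagator of [5], because both definitions allow arbitrarily fine partitions.

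## 4. Proof of the theorem

The hypothesis on $a$ and Lemma 2 with $\sigma=0$ give
$$\|a(D)(u\bar v)\|_{Y(J)}\le A\|u\bar v\|_{L^2_JH^{1/2}}\le CA\|u\|_X\|v\|_X. \tag{11}$$
By Lemma 3,
$$\|K_{a(D)(u\bar v)}w\|_X\le C^2A|J|^{\delta/2}\|u\|_X\|v\|_X\|w\|_X.$$
Put $\mathcal N(u)=K_{a(D)|u|^2}u$. Changing one factor at a time, we obtain
$$\|\mathcal N(u)-\mathcal N(v)\|_X\le3C^2A|J|^{\delta/2}\max(\|u\|_X,\|v\|_X)^2\,\|u-v\|_X. \tag{12}$$

**1. Existence.** Take $c_\delta=1/(24C^2)$ and $J=[0,T]$. By (12), $\mathcal N$ is $\frac12$-Lipschitz on the ball $\{\|u\|_X\le2R\}$. Since $\mathcal N(0)=0$ and $\|S\phi\|_X\le R$, the map $u\mapsto S\phi+\mathcal N(u)$ is a contraction of this ball into itself. Let $u$ be its fixed point:
$$u=S\phi+\mathcal N(u). \tag{13}$$
By (11), $|u|^2\in L^2_JH^{1/2}$, and $V=a(D)|u|^2$ satisfies
$$CT^{\delta/2}\|V\|_{Y(J)}\le4C^2AR^2T^{\delta/2}\le\tfrac16 .$$
So $J$ is short for $V$. Equation (13) is (7) with $f=\phi$, hence $u(t)=S_V(t,0)\phi$. Thus $u$ is a solution.

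**2. Lipschitz dependence.** Let $u,v$ be the fixed points for data $\phi,\psi$ of norm at most $R$. Then $\|u-v\|_X\le\|\phi-\psi\|+\frac12\|u-v\|_X$, so
$$\sup_{t\in J}\|u(t)-v(t)\|\le\|u-v\|_X\le2\|\phi-\psi\|.$$
Since $|u|^2-|v|^2=(u-v)\bar u+v\,\overline{(u-v)}$, Lemma 2 gives
$$\big\||u|^2-|v|^2\big\|_{L^2_JH^{1/2}}\le8CR\,\|\phi-\psi\|.$$

**3. Uniqueness.** Let $u,v$ be any two solutions on an interval $[0,T']$ with the same datum. We do not assume that they belong to $X$. Let $t_0$ be the largest time such that $u=v$ on $[0,t_0]$, and suppose that $t_0<T'$. Put $f=u(t_0)$ and $J=[t_0,t_0+\tau]$.

For small $\tau>0$, the interval $J$ is short for both $a(D)|u|^2$ and $a(D)|v|^2$. By (9), $u(t)=S_{a(D)|u|^2}(t,t_0)f$ on $J$. So (7) and (8) show that
$$u\in X(J),\qquad\|u\|_X\le2\|f\|,\qquad u=S(\cdot-t_0)f+\mathcal N(u),$$
and likewise for $v$. By (12),
$$\|u-v\|_X\le12C^2A\tau^{\delta/2}\|f\|^2\,\|u-v\|_X.$$
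For small $\tau$ this forces $u=v$ on $J$, contradicting the choice of $t_0$.

**4. Real symbols.** Let $a$ be real, and let $u$ and $V$ be as in Step 1. Since $\rho=|u|^2$ is real,
$$\int V\cdot\rho\,dx=\int a(k)\,|\hat\rho(t,k)|^2\,dk\in\mathbb R$$
for almost every $t$. By (10), $\|u(t)\|=\|\phi\|$ on $[0,T]$.

We may therefore repeat Step 1 on $[T,2T],[2T,3T],\dots$ with the same $R$. This gives $u\in C([0,\infty);L^2)$ of constant norm, with $|u|^2\in L^2_{\rm loc}([0,\infty);H^{1/2})$. Put $V=a(D)|u|^2$. For $jT\le t\le(j+1)T$, identity (9) gives
$$u(t)=S_V(t,jT)\,S_V(jT,(j-1)T)\cdots S_V(T,0)\phi=S_V(t,0)\phi .$$
So $u$ is a global solution. This completes the proof. $\blacksquare$

**Remark.** Written out, (13) is Duhamel's formula tested against free waves: for all $g\in L^2$,
$$(u(t),S(t)g)=(\phi,g)-i\int_0^t\!\int a(D)|u|^2\cdot u\,\overline{Sg}\,dx\,ds.$$
The pairing makes sense because $u\,\overline{Sg}\in L^2_JH^{1/2}$, even though $u(t)$ itself is only in $L^2$.
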